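\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{question*}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
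\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dg}{\mathrm{diag}}
\newcommand{\off}{\mathrm{off}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Proper actions of surface groups]{Proper actions of closed surface groups on reductive homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Proper actions, surface groups, Cartan projection, $\fsl_2$-triples}
\subjclass[2020]{57S30, 22E40, 22F30, 30F60}

\begin{abstract}
We construct proper actions of closed surface groups on reductive homogeneous spaces $\rG/\rH$ by deforming, to second order, the Fuchsian representation attached to an $\fsl_2$-triple. A surface group of any genus $g\geq2$ acts properly as soon as Benoist's condition for free groups holds with one dimension to spare. A second construction produces a proper action on Okuda's homogeneous space of $\SL_5\R$, where no dimension is to spare. Together these results solve a problem of Boche\'nski and Morita. We also prove their conjecture that every simple linear Lie group of large real rank has a reductive homogeneous space which admits a proper action of a surface group, but of no noncompact semisimple subgroup.
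\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we construct proper actions of closed surface groups on reductive homogeneous spaces, including spaces on which no copy of $\SL_2\R$ acts properly. The constructions apply to split real groups. They reduce the general existence problem to a case of codimension one, and they settle the examples for which the question had been raised explicitly.

Let $\rG$ be a linear reductive Lie group and $\rH\subset\rG$ a reductive subgroup. When $\rH$ is noncompact, a discrete subgroup of $\rG$ need not act properly on $\rG/\rH$. Let $\fa$ be a Cartan subspace of $\rG$ containing a Cartan subspace $\fa_\rH$ of $\rH$, let $W$ be the restricted Weyl group with longest element $w_0$, and set
\[\fb=\{X\in\fa\mid w_0X=-X\}.\]
By Kobayashi \cite{Kob89}, some infinite discrete subgroup acts properly if and only if $\fa_\rH\neq\fa$. By Benoist \cite{Ben}, some nonabelian free group acts properly if and only if
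\begin{equation}\label{eq Benoist}
\fb\cap w\fa_\rH\neq\fb\qquad\text{for all }w\in W.
\end{equation}
Kobayashi \cite{Kob22} asked for the corresponding criterion for \emph{surface groups}, by which we mean fundamental groups of closed orientable surfaces of genus at least two; see also \cite[Problem 5.7]{KOT}.

The standard way to obtain a proper action of a surface group is to compose a Fuchsian representation with a homomorphism $\SL_2\R\to\rG$ which acts properly. For symmetric spaces, Okuda \cite{Oku13} showed that such a homomorphism exists whenever \eqref{eq Benoist} holds. This is false in general. The first counterexample, also due to Okuda \cite{Oku16}, is
\begin{equation}\label{eq Okuda}
\rG=\SL_5\R,\qquad \rH=\exp\Big\{\diag(t_1,\dots,t_5)\ \Big|\ \sum t_i=0,\ 3t_1+2t_2+t_3=0\Big\}.
\end{equation}
Two counterexamples with $\rH$ semisimple were found by Boche\'nski--de Graaf--Jastrz\c{e}bski--Tralle \cite{BGJT}. Their Lie algebras $(\fg,\fh)$ are
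\begin{equation}\label{eq exceptional}
(\fe_{7(7)},\ \fsl_2\R\oplus\ff_{4(4)})\qquad\text{and}\qquad(\fe_{8(8)},\ \ff_{4(4)}\oplus\fg_{2(2)}).
\end{equation}
Boche\'nski and Morita \cite{BM} recently gave the first spaces on which a surface group acts properly although $\SL_2\R$ does not. They left open whether a surface group acts properly on \eqref{eq Okuda} or on \eqref{eq exceptional}; this is \cite[Problem 5.2]{BM}.

Our first result holds for every $\rG$, and its hypothesis differs from the necessary condition \eqref{eq Benoist} by one dimension.

\begin{theoremA}[Theorem \ref{thm codim two}]
Suppose that $\fb\cap w\fa_\rH$ has codimension at least two in $\fb$ for all $w\in W$. Then, for every $g\geq2$, some discrete subgroup of $\rG$ isomorphic to the surface group of genus $g$ acts properly on $\rG/\rH$.
\end{theoremA}

\begin{remark}
The hypothesis holds if $\rk_\R\rH\leq\dim\fb-2$. When $w_0=-1$ it says exactly that $\rk_\R\rH\leq\rk_\R\rG-2$. In particular, it holds for both spaces \eqref{eq exceptional}.
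\end{remark}

The representations in Theorem A take values in a product of copies of $\SL_2\R$, and their factors lie on one Weil--Petersson geodesic. In Okuda's space, $\fb$ is a plane and each $\fb\cap w\fa_\rH$ is a line, so a different construction is needed.

\begin{theoremB}[Corollary \ref{cor Okuda}]
Some discrete subgroup of $\SL_5\R$ isomorphic to the surface group of genus three acts properly on Okuda's space \eqref{eq Okuda}.
\end{theoremB}

Thus \cite[Problem 5.2]{BM} has a positive answer for all three spaces. Theorem B is a special case of a criterion for $\SL_{2m+1}\R$ (Theorem \ref{thm odd}). To prove it, we start from the representation $\Sym^m\R^2\oplus\Sym^{m-1}\R^2$ of $\SL_2\R$ and cut a hyperbolic surface into two halves along short geodesics. We deform the associated flat connection by a block upper triangular form on one half and by a block lower triangular form on the other. The eigenvalues of the holonomy do not move to first order, and we show that their second variation has a sign.

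Our last result proves \cite[Conjecture 5.3]{BM}. We have not tried to optimize the bound on the rank.

\begin{theoremC}[Theorem \ref{thm large rank}]
Let $\rG$ be a simple linear Lie group of real rank at least $101$. Then $\rG$ has a reductive subgroup $\rH$ such that a discrete surface subgroup of $\rG$ acts properly on $\rG/\rH$, while no noncompact semisimple subgroup of $\rG$ does.
\end{theoremC}

The closest earlier work is \cite{BM}. It shows that a surface group acts properly if $\rG$ has a subgroup locally isomorphic to $\rO_{2,1}\times\rO_{3,1}$ whose Cartan subspace is not contained in $W\fa_\rH$. From this it deduces the conclusion of Theorem C for $\rO_{m+1,m}$ and $\rO_{2m+1}\C$ with $m\geq4$. The main input there is a family of contracting deformations due to Danciger--Gu\'eritaud--Kassel \cite{DGK20}. Our proof of Theorem C extends that argument to many factors. It cannot give Theorem B, since $\fsl_5\R$ has no subalgebra isomorphic to $\fsl_2\R\oplus\fsl_2\C$.

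The deformations behind Theorem B also have predecessors. For $m=1$, the reducible representations were studied by Barbot \cite{Bar}, and Bronstein--Davalo \cite{BD} deformed them using Higgs bundles in a Slodowy slice. Variations of eigenvalues along Fuchsian representations were computed by Labourie--Wentworth \cite{LW}. Second variations are used by Yao--Zhang \cite{YZ} to construct Borel Anosov representations in $\SL_{3k}\R$.

Boche\'nski and Morita also conjecture that \eqref{eq Benoist} is not sufficient for the existence of a proper action of a surface group \cite[Conjecture 5.1]{BM}. We do not decide this conjecture. By Theorem A, in any example some $\fb\cap w\fa_\rH$ must be a hyperplane of $\fb$. The following space satisfies \eqref{eq Benoist} and is not covered by our results.

\begin{question*}
Does a surface group act properly on the space obtained from \eqref{eq Okuda} by replacing the equation $3t_1+2t_2+t_3=0$ with $2t_1+t_2-t_3=0$?
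\end{question*}

\section{Cartan projections and the geodesic flow}\label{sec prelim}

In this section we reduce properness to the positivity of finitely many functions on the unit tangent bundle of a hyperbolic surface, and we expand these functions to second order.

\subsection{The properness criterion}
We use the conventions of \cite{BM}. In particular, $\rK\subset\rG$ is a maximal compact subgroup, and $N_\rK(\fa)/Z_\rK(\fa)$ is assumed to equal the Weyl group $W$ of the restricted root system, as it does when $\rG$ is connected. Let $\mu:\rG\to\fa$ be the Cartan projection, with values in a closed Weyl chamber. For $\rG=\SL_n\R$, the entries of $\mu(g)$ are the logarithms of the singular values of $g$. Multiplying $g$ on either side by elements of a compact set changes $\mu(g)$ by a bounded amount. Since $\mu(\rH)\subset W\fa_\rH$, the criterion of Benoist and Kobayashi gives the following.

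\begin{theorem}[\cite{Ben,Kob96}]\label{thm criterion}
Let $\Gamma$ be a surface group and $\rho:\Gamma\to\rG$ a homomorphism such that $\dist(\mu(\rho(\gamma)),W\fa_\rH)\to\infty$ as $\gamma$ leaves every finite set. Then $\rho$ is discrete and faithful, and $\rho(\Gamma)$ acts properly on $\rG/\rH$.
\end{theorem}

\subsection{Functions which are positive on average}
Let $S$ be a closed oriented hyperbolic surface with fundamental group $\Gamma$. Geodesics have unit speed, and $\ell(c)$ is the length of $c$. An \emph{invariant measure} is a probability measure on $T^1S$ preserved by the geodesic flow. These measures form a weakly compact set, in which the convex combinations of the measures carried by closed geodesics are dense \cite{Sig}. The same holds for the flow on the set of complete geodesics contained in a compact subsurface with geodesic boundary.

\begin{definition}
A continuous function $F:T^1S\to\R$ is \emph{positive on average} if $\int F\,d\nu>0$ for every invariant measure $\nu$.
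\end{definition}

By compactness this condition is open for the sup norm. By density it is equivalent to the existence of $\kappa>0$ with $\int_cF\geq\kappa\,\ell(c)$ for all closed geodesics $c$. It implies that there are $\kappa,C>0$ with
\begin{equation}\label{eq segments}
\int_cF\geq\kappa\,\ell(c)-C\qquad\text{for all geodesic segments }c.
\end{equation}
Indeed, if the lengths of a sequence of segments tend to infinity, then every weak limit of their normalized length measures is invariant.

Fix a base point of $S$. For $\gamma\in\Gamma$, let $c_\gamma$ be the corresponding geodesic loop, oriented so that parallel transport along $c_\gamma$ in a flat bundle is the holonomy of $\gamma$. We say that a continuous map $f:T^1S\to\fa$ \emph{controls} $\rho:\Gamma\to\rG$ if the distance from $\mu(\rho(\gamma))$ to the $W$-orbit of $\int_{c_\gamma}f$ is bounded independently of $\gamma$.

\begin{proposition}\label{prop control}
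Suppose that $f$ controls $\rho$, and that for every $w\in W$ there is a linear form $\psi_w$ on $\fa$, vanishing on $w\fa_\rH$, such that $\psi_w\circ f$ is positive on average. Then $\rho$ is discrete and faithful, and $\rho(\Gamma)$ acts properly on $\rG/\rH$.
\end{proposition}
\begin{proof}
By \eqref{eq segments}, the distance from $\int_{c_\gamma}f$ to each $w\fa_\rH$ tends to infinity with $\ell(c_\gamma)$. The set $W\fa_\rH$ is $W$-invariant, so Theorem \ref{thm criterion} applies.
\end{proof}

\subsection{The second order expansion of the holonomy}\label{subsec expansion}
Choose a lift $j:\Gamma\to\SL_2\R$ of the holonomy of $S$, and let $(V,\nabla)$ be the associated flat bundle of rank two. It has a parallel area form $\omega$ and a Euclidean metric. Over the upper half-plane, we write parallel sections as real polynomials $v=p\zeta+q$ in a variable $\zeta$, and then
\begin{equation}\label{eq model V}
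\omega(p\zeta+q,p'\zeta+q')=pq'-qp',\qquad |v|_z=\frac{|pz+q|}{\sqrt{\operatorname{Im}z}}.
\end{equation}
Let $c(t)$ be a geodesic. There are parallel sections $X$ and $Y$, vanishing at its backward and forward endpoints respectively, such that
\begin{equation}\label{eq frame}
x(t)=e^{-t/2}X,\qquad y(t)=e^{t/2}Y
\end{equation}
is an orthonormal frame along $c$ with $\omega(x,y)=1$. The frame at time $t$ is determined by $\dot c(t)$ up to a common sign. These frames form a double cover of $T^1S$, to which the geodesic flow lifts. A dot denotes the derivative along the flow.

Let $\cV$ be either $V$ or $\Sym^mV\oplus\Sym^{m-1}V$, and let $n$ be its rank. The monomials in $x$ and $y$ form a frame of $\cV$ along $c$. Order them by decreasing weight, the weight of $x^ay^b$ being $a-b$. The coordinates of a parallel section then satisfy $\dot Z=DZ$, where $D=\diag(d_1,\dots,d_n)$ and $d_1>\dots>d_n$ are half the weights.

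We evaluate an $\End(\cV)$-valued $1$-form $E$ on $\dot c$ and regard it as a matrix $(E_{ik})=E^{\dg}+E^{\off}$ in this frame, split into its diagonal and off-diagonal parts. Let $\|E\|$ be its sup norm. We identify diagonal matrices with vectors of $\R^n$, whose standard basis is $\varepsilon_1,\dots,\varepsilon_n$. The next lemma is an instance of the classical diagonalization of a system with an exponential dichotomy; cf.\ \cite{Cop}.

\begin{lemma}\label{lem expansion}
Let $\nabla-E$ be a flat connection on $\cV$, with $E$ trace free and $\|E\|$ sufficiently small. Then its holonomy $\Gamma\to\SL_n\R$ is controlled by a map $f_E$ satisfying
\begin{equation}\label{eq expansion}
f_E=D+E^{\dg}+\sum_{i<k}E_{ik}N_{ki}\,(\varepsilon_i-\varepsilon_k)+O(\|E\|^3)
\end{equation}
uniformly on $T^1S$, where
\[N_{ki}(t)=\int_{-\infty}^te^{(d_k-d_i)(t-t')}E_{ki}(t')\,dt'\qquad(i<k).\]
For a closed geodesic $c$, the entries of $\int_cf_E$ are the logarithms of the moduli of the eigenvalues of the holonomy along $c$, in decreasing order.
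\end{lemma}
\begin{proof}
Work with continuous matrix functions on the double cover of $T^1S$. If $\Phi$ has zero diagonal, then $\dot M=[D,M]+\Phi$ has a unique bounded solution $M=\mathcal I(\Phi)$ with zero diagonal. Its $(k,i)$ entry is the integral of $e^{(d_k-d_i)(t-t')}\Phi_{ki}(t')$ over $t'<t$ if $i<k$, and minus the integral over $t'>t$ if $i>k$. The operator $\mathcal I$ is bounded. Hence, for small $\|E\|$, the contraction principle gives a unique small solution of
\[M=\mathcal I\big((E+EM)^{\off}-M(E+EM)^{\dg}\big),\]
and $M=N+O(\|E\|^2)$ with $N=\mathcal I(E^{\off})$.

Set $F=D+(E+EM)^{\dg}$. Changing the sign of $(x,y)$ conjugates $E$ and $M$ by a diagonal matrix, so $F$ is defined on $T^1S$. Comparing diagonal and off-diagonal parts gives
\[\dot M+(1+M)F=(D+E)(1+M).\]
Thus parallel transport for $\nabla-E$ along $c|_{[0,T]}$ has matrix
\[(1+M(T))\exp\Big(\int_0^TF\,dt\Big)(1+M(0))^{-1}.\]
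The outer factors stay in a compact set, and they are inverse to each other when the lift of $c$ to the double cover closes up. Moreover, the entries of $F$ are decreasing. So $\int F$ computes singular values up to a bounded error, and computes eigenvalues along closed geodesics exactly. The same then holds for its trace free part.

Up to $O(\|E\|^3)$, we have
\[F=D+E^{\dg}+\sum_{i<k}\big(E_{ik}N_{ki}\,\varepsilon_i+E_{ki}N_{ik}\,\varepsilon_k\big).\]
The derivative of $N_{ik}N_{ki}$ along the flow is $E_{ik}N_{ki}+E_{ki}N_{ik}$. Subtract from $F$ the derivative of the bounded function $\sum_{i<k}N_{ik}N_{ki}\,\varepsilon_k$, and let $f_E$ be the trace free part of the result. This gives \eqref{eq expansion}.
\end{proof}

\section{Proper actions in codimension two}\label{sec codim two}

In this section we prove Theorem A.

\begin{theorem}\label{thm codim two}
Suppose that $\fb\cap w\fa_\rH$ has codimension at least two in $\fb$ for all $w\in W$. Then every surface group has a discrete and faithful representation in $\rG$ whose image acts properly on $\rG/\rH$.
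\end{theorem}

For the split forms of $\mathrm E_7$ and $\mathrm E_8$ we have $w_0=-1$, so $\fb$ has dimension $7$ and $8$ respectively. The subgroups in \eqref{eq exceptional} have real rank $5$ and $6$. Hence we obtain the following.

\begin{corollary}
Every surface group acts properly on each of the two spaces \eqref{eq exceptional}.
\end{corollary}

\subsection{Commuting $\fsl_2$-triples and convexity of length}
We use two known facts. First, Kostant's cascade \cite{Kos}, applied to the restricted root system, writes $w_0$ as the product of the reflections in $r=\dim\fb$ strongly orthogonal roots. (One takes the highest root of each irreducible component, and repeats this in the subsystem orthogonal to the roots already chosen.) Their coroots $h_1,\dots,h_r$ form a basis of $\fb$, and $\fsl_2$-triples attached to distinct roots of the cascade commute. Since $\rG$ is linear, we obtain a homomorphism
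\begin{equation}\label{eq cascade}
\iota:(\SL_2\R)^r\longrightarrow\rG
\end{equation}
whose differential sends $\diag(1,-1)$ in the $i$-th factor to $h_i$.

Second, length functions are convex along Weil--Petersson geodesics, by Wolpert \cite{Wolp}. We need the following uniform version. Let $S_\tau$ be the Weil--Petersson geodesic through $S_0=S$ determined by a nonzero holomorphic quadratic differential $\phi$, and let $\ell_\tau$ denote geodesic length on $S_\tau$. Wolf \cite[Theorem 1.1]{Wolf} expresses the second derivative of $\ell_\tau(c)$ at $0$, for any closed geodesic $c$, as
\[\int_c-2(\Delta-2)^{-1}|\phi|^2\]
plus a nonnegative term, where $|\phi|$ is the pointwise hyperbolic norm. The integrand is a strictly positive function on $S$, by the maximum principle. Hence there is $\kappa>0$ with
\begin{equation}\label{eq convexity}
\frac{d^2}{d\tau^2}\Big|_{\tau=0}\ell_\tau(c)\geq\kappa\,\ell(c)\qquad\text{for all closed geodesics }c.
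\end{equation}

\subsection{The proof}
\begin{proof}[Proof of Theorem \ref{thm codim two}]
Let $S$ be any closed oriented hyperbolic surface. Lift the holonomies of the surfaces $S_\tau$ to a smooth path $j_\tau:\Gamma\to\SL_2\R$, and realize it by a smooth path of flat connections $\nabla-E_\tau$ on $V$, with $E_\tau$ trace free and $E_0=0$. Let $\varphi_\tau$ be the first entry of $f_{E_\tau}$. By Lemma \ref{lem expansion},
\[\varphi_\tau=\tfrac12+\tau F_1+\tau^2F_2+O(|\tau|^3)\]
for continuous functions $F_1,F_2$, and $\int_c\varphi_\tau=\ell_\tau(c)/2$ for closed $c$. Thus $F_2$ is positive on average, by \eqref{eq convexity}.

Identify $\fb$ with $\R^r$ using the basis $h_i$. Write $\one=(1,\dots,1)$ and $s^2=(s_1^2,\dots,s_r^2)$ for $s\in\R^r$. For small $\tau$, the representation $\rho=\iota\circ(j_{\tau s_1},\dots,j_{\tau s_r})$ is controlled by
\[f=(\varphi_{\tau s_1},\dots,\varphi_{\tau s_r})=\tfrac12\one+\tau F_1\,s+\tau^2F_2\,s^2+O(|\tau|^3).\]

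By hypothesis, for each $w\in W$ there are two linear forms $u,v$ on $\fa$ which vanish on $w\fa_\rH$ and have independent restrictions to $\fb$. The polynomial
\[u(s)v(s^2)-v(s)u(s^2)=\sum_{i\neq k}\big(u(h_i)v(h_k)-v(h_i)u(h_k)\big)s_is_k^2\]
is therefore nonzero. Fix $s$ at which none of these finitely many polynomials vanishes.

If $\one\notin w\fa_\rH$, choose $\psi_w$ vanishing on $w\fa_\rH$ with $\psi_w(\one)=2$. Then $\psi_w\circ f=1+O(|\tau|)$. If $\one\in w\fa_\rH$, let $\psi_w$ be the combination of $u$ and $v$ with $\psi_w(s)=0$ and $\psi_w(s^2)=1$. Then $\psi_w\circ f=\tau^2F_2+O(|\tau|^3)$. In both cases $\psi_w\circ f$ is positive on average for small $\tau\neq0$, and Proposition \ref{prop control} applies.
\end{proof}

\section{Proper actions for $\SL_{2m+1}\R$}\label{sec odd}

In this section $\rG=\SL_{2m+1}\R$ with $m\geq2$, and $\fa\subset\R^{2m+1}$ is the space of trace free diagonal matrices. We prove Theorem B, apart from one proposition whose proof occupies \S\ref{sec positive}.

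\subsection{The criterion and Okuda's space}
Let $h=(m,m-1,\dots,-m)$ be the semisimple element of the $\fsl_2$-triple acting on $\Sym^m\R^2\oplus\Sym^{m-1}\R^2$, and set
\begin{equation}\label{eq p}
p=\sum_{k=1}^m(m+1-k)(\varepsilon_{2k-1}-\varepsilon_{2k}),\qquad p'=\sum_{k=1}^mk\,(\varepsilon_{2k}-\varepsilon_{2k+1}).
\end{equation}

\begin{theorem}\label{thm odd}
Let $\rH\subset\SL_{2m+1}\R$ be a reductive subgroup. Suppose that, for every $w\in W$ with $h\in w\fa_\rH$, some linear form vanishing on $w\fa_\rH$ is positive on both $p$ and $p'$. Then the surface group of genus three has a discrete and faithful representation in $\SL_{2m+1}\R$ whose image acts properly on $\SL_{2m+1}\R/\rH$.
\end{theorem}

\begin{corollary}\label{cor Okuda}
The surface group of genus three acts properly on Okuda's space \eqref{eq Okuda}.
\end{corollary}
\begin{proof}
Here $m=2$ and
\[h=(2,1,0,-1,-2),\qquad p=(2,-2,1,-1,0),\qquad p'=(0,1,-1,2,-2).\]
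The subspaces $w\fa_\rH$ are the kernels of the forms $u=(u_1,\dots,u_5)$ obtained by permuting $(3,2,1,0,0)$. Such a form vanishes on $h$ if and only if $2(u_1-u_5)=u_4-u_2$. Only one pair of coefficients is equal and $|u_4-u_2|\leq3$, so $u_1-u_5=\pm1$.

If $u_1-u_5=1$, then $(u_2,u_4)$ is $(0,2)$ or $(1,3)$. The second choice leaves the entries $2,0,0$, no two of which differ by $1$. The first gives $u=(1,0,3,2,0)$, with $u(p)=3$ and $u(p')=1$. In the same way, $u_1-u_5=-1$ gives $u=(0,2,3,0,1)$, with $u(p)=-1$ and $u(p')=-3$. So the hypothesis of Theorem \ref{thm odd} holds.
\end{proof}

\subsection{Primitives with compact support}
We will need to correct almost closed forms without letting their supports leave a given subsurface. Sup norms in the following lemma refer to fixed metrics.

\begin{lemma}\label{lem primitive}
Let $\Sigma$ be the interior of a compact connected oriented surface and $K\subset\Sigma$ a compact set. Let $\nabla^\tau$, $\tau\geq0$, be a continuous family of flat connections on a vector bundle $\cU\to\Sigma$, and suppose that the holonomy of $\nabla^0$ fixes no nonzero linear form. Then there is $C>0$ such that, for all small $\tau$, every smooth $\cU$-valued $2$-form $\eta$ supported in $K$ equals $d^{\nabla^\tau}\xi$ for a compactly supported smooth $1$-form $\xi$ with $\|\xi\|\leq C\|\eta\|$.
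\end{lemma}
\begin{proof}
Choose finitely many relatively compact coordinate rectangles $U_i$ covering $K$, and finitely many discs $D_a$, each contained in the intersection of two specified rectangles. We arrange that the graph with vertices $U_i$ and edges $D_a$ is connected and that its loops generate $\pi_1\Sigma$. Orient its edges, and let $\nu_a$ be a real $2$-form of integral $1$ supported in $D_a$.

Let $\mathcal F_i$ and $\mathcal F_a$ be the spaces of $\nabla^\tau$-parallel sections over $U_i$ and $D_a$. The cokernel of the boundary map $\partial:\bigoplus\mathcal F_a\to\bigoplus\mathcal F_i$ is the space of coinvariants of the holonomy. It vanishes for $\tau=0$. Since $\partial$ depends continuously on $\tau$, it has a uniformly bounded right inverse for small $\tau$.

Write $\eta=\sum\eta_i$ using a fixed partition of unity, so that $\int\eta_i\in\mathcal F_i$. Solve $\partial(v_a)=(\int\eta_i)$ with $v_a=O(\|\eta\|)$. Subtract from $\eta_i$ the forms $\pm v_a\nu_a$ of the edges at $U_i$, with the signs occurring in $\partial$. The new forms still sum to $\eta$, and each has compact support in its rectangle and integral zero. In a parallel frame on $U_i$, the Poincar\'e lemma with compact supports gives a primitive by integration along coordinate lines, hence with the required bound. Let $\xi$ be the sum of these primitives.
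\end{proof}

\subsection{The deformation}\label{subsec deformation}
Let $\alpha$ and $\beta$ be $V$-valued $1$-forms on $S$. In the frame \eqref{eq frame}, write $\alpha(\dot c)=a_1x+a_2y$ and $\beta(\dot c)=b_1x+b_2y$, and define
\begin{equation}\label{eq P}
\begin{split}
P(t)&=-a_1(t)\int_{-\infty}^te^{(t'-t)/2}\,b_2(t')\,dt',\\
P'(t)&=b_1(t)\int_{-\infty}^te^{(t'-t)/2}\,a_2(t')\,dt'.
\end{split}
\end{equation}
These do not depend on the sign of the frame, so they are continuous functions on $T^1S$. Given a smooth path $\nabla-E_\tau$ of flat connections on $V$, with $E_\tau$ trace free and $E_0=0$, we also set
\begin{equation}\label{eq Q}
Q=-\frac12\,\frac{d}{d\tau}\Big|_{\tau=0}(E_\tau)_{11}.
\end{equation}
The main step in the proof of Theorem \ref{thm odd} is the following.

\begin{proposition}\label{prop positive}
There exist
\begin{enumerate}
\item a closed hyperbolic surface $S$ of genus three, which is the union of two two-holed tori $S_1$ and $S_2$ with common geodesic boundary, and a lift $j$ of its holonomy,
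\item closed $V$-valued $1$-forms $\alpha$ and $\beta$, compactly supported in the interiors of $S_1$ and $S_2$ respectively, and
\item a path $\nabla-E_\tau$ as above,
\end{enumerate}
such that $P+Q$ and $P'+Q$ are positive on average.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm odd} assuming Proposition \ref{prop positive}]
Let $\cV_1=\Sym^mV$ and $\cV_2=\Sym^{m-1}V$. For $v\in V$, let $L_v:\cV_2\to\cV_1$ be multiplication by $v$. Let $\Lambda_v:\cV_1\to\cV_2$ be the restriction of the derivation of the symmetric algebra which sends $v'\in V$ to $\omega(v,v')$. Both constructions are $\SL_2\R$-equivariant, so the $1$-forms $L_\alpha$ and $\Lambda_\beta$ are closed.

Let $\nabla^\tau$ be the flat connection on $\cV=\cV_1\oplus\cV_2$ induced by $\nabla$ on $\cV_1$ and by $\nabla-E_\tau$ on $\cV_2$. Then $d^{\nabla^\tau}L_\alpha$ and $d^{\nabla^\tau}\Lambda_\beta$ are $O(\tau)$. For $\tau=0$, the bundles $\Hom(\cV_2,\cV_1)$ and $\Hom(\cV_1,\cV_2)$ are sums of odd symmetric powers of $V$. The groups $j(\pi_1S_i)$ are Zariski dense in $\SL_2\R$, so they fix no nonzero linear form on the fibers. By Lemma \ref{lem primitive}, for small $\tau\geq0$ there are $\nabla^\tau$-closed forms
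\[L^\tau=L_\alpha+O(\tau),\qquad\Lambda^\tau=\Lambda_\beta+O(\tau),\]
with values in these two bundles and compactly supported in the interiors of $S_1$ and $S_2$ respectively.

Now consider, for small $s$, the connection
\begin{equation}\label{eq connection}
\nabla-E=\nabla^\tau-s(L^\tau+\Lambda^\tau),\qquad\tau=s^2.
\end{equation}
The products $L^\tau\wedge L^\tau$ and $\Lambda^\tau\wedge\Lambda^\tau$ vanish because of their block form, and the mixed products vanish because the supports are disjoint. Hence \eqref{eq connection} is flat. The form $E$ is trace free, so the holonomy $\rho_s$ takes values in $\SL_{2m+1}\R$.

We compute \eqref{eq expansion}. The monomial $x^{m+1-k}y^{k-1}$ has index $2k-1$, the monomial $x^{m-k}y^{k-1}$ has index $2k$, and $D=h/2$. The derivation $\Lambda_{\beta(\dot c)}$ sends $x$ to $-b_2$ and $y$ to $b_1$. So, up to $O(s^2)$, the nonzero entries of $E$ are
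\[\begin{aligned}
E_{2k-1,2k}&=s\,a_1,&\qquad E_{2k,2k-1}&=-s(m+1-k)\,b_2,\\
E_{2k,2k+1}&=s\,k\,b_1,&\qquad E_{2k+1,2k}&=s\,a_2,
\end{aligned}\]
for $1\leq k\leq m$. By \eqref{eq p} and \eqref{eq P}, the quadratic term in \eqref{eq expansion} equals $s^2(Pp+P'p')+O(|s|^3)$.

The diagonal of $E$ comes only from $E_\tau$. Let $h^{\mathrm{ev}}$ be obtained from $h$ by replacing the entries of odd index with zero. Then \eqref{eq p} gives $p+p'=h-2h^{\mathrm{ev}}$, and therefore
\[E^{\dg}=-2s^2Q\,h^{\mathrm{ev}}+O(s^4)=s^2Q\,(p+p'-h)+O(s^4).\]
We conclude that $\rho_s$ is controlled by
\[f=\big(\tfrac12-s^2Q\big)h+s^2(P+Q)\,p+s^2(P'+Q)\,p'+O(|s|^3).\]

If $h\notin w\fa_\rH$, choose $\psi_w$ vanishing on $w\fa_\rH$ and positive on $h$. If $h\in w\fa_\rH$, let $\psi_w$ be the form given by the hypothesis. In both cases $\psi_w\circ f$ is positive on average for small $s\neq0$, and Proposition \ref{prop control} applies.
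\end{proof}

\section{Positivity of the second variation}\label{sec positive}

In this section we prove Proposition \ref{prop positive}. The forms $\alpha$ and $\beta$ will make $P$ positive along geodesics which pass between $S_1$ and $S_2$. The function $Q$ will take care of the remaining geodesics.

\subsection{The surface}
Let $S_1$ be a hyperbolic two-holed torus whose boundary geodesics $\delta_1$ and $\delta_2$ both have length $\lambda$. We keep the other Fenchel--Nielsen coordinates fixed and will take $\lambda$ small. Let $S=S_1\cup S_2$ be the double of $S_1$.

For any lift $j$, the product of the traces of the three boundary curves of a pair of pants is negative; see \cite{Gol}. Cutting $S_1$ into two pairs of pants along two curves, we see that the traces of $j(\delta_1)$ and $j(\delta_2)$ have the same sign. The curve $\delta_1$ does not separate $S$. After multiplying $j$ by a character $\Gamma\to\{\pm1\}$, we may therefore assume that \emph{both traces are positive}. We choose $j$ continuously in $\lambda$.

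Let $r$ be the distance to $\delta_1\cup\delta_2$, and define $R$ by $\lambda\cosh R=1/2$, so that $R\to\infty$ as $\lambda\to0$. The collar lemma \cite{Bus} provides disjoint collars around $\delta_1$ and $\delta_2$ whose boundary curves have length greater than $2$. Since $\lambda\cosh(R+1)<2$, they contain the set $\{r\leq R+1\}$.

As $\lambda\to0$, the surface $S_i\cap\{r\geq R\}$ converges smoothly, under suitable identifications, to a twice punctured hyperbolic torus truncated along horocycles of length $1/2$. The flat bundle $V$ and its metric converge as well. The limiting holonomy group is a lattice of $\SL_2\R$, so it fixes no nonzero linear form on $\R^2$.

\subsection{The closed forms}
Lift one of the curves $\delta_k$ to the imaginary axis, with the adjacent lift of $S_1$ on the side $\operatorname{Re}z>0$. In the notation of \eqref{eq model V}, define sections of $V$ by
\[\sigma_1(z)=|z|^{1/2}+|z|^{-1/2}\zeta\quad(\operatorname{Re}z\geq0),\qquad
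\sigma_2(z)=|z|^{1/2}-|z|^{-1/2}\zeta\quad(\operatorname{Re}z\leq0).\]
Since $j(\delta_k)$ has positive trace, the deck transformation $z\mapsto e^\lambda z$ acts on parallel sections by $p\zeta+q\mapsto e^{-\lambda/2}p\zeta+e^{\lambda/2}q$. Hence $\sigma_1$ and $\sigma_2$ descend to the two halves of the collar of $\delta_k$. At distance $r$ from the imaginary axis, \eqref{eq model V} gives
\[|\sigma_i|=\sqrt2\,e^{r/2},\qquad|\nabla\sigma_i|=\frac{e^{-r/2}}{\sqrt2\cosh r}.\]
Fix a smooth function $\chi(r)$ which equals $0$ for $r\leq1/2$ and $1$ for $r\geq1$. The \emph{model forms} $\nabla(\chi\sigma_1)$ and $\nabla(\chi\sigma_2)$ are closed and bounded on their half-planes, and they do not depend on $\lambda$.

\begin{lemma}\label{lem forms}
There is $C_0>0$ with the following property. For all small $\lambda$, there are closed $V$-valued $1$-forms $\alpha$ and $\beta$, compactly supported in the interiors of $S_1$ and $S_2$, such that $\|\alpha\|,\|\beta\|\leq C_0$ and
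\[\alpha=\nabla(\chi\sigma_1)\ \text{ on }S_1\cap\{r\leq R\},\qquad\beta=\nabla(\chi\sigma_2)\ \text{ on }S_2\cap\{r\leq R\}.\]
\end{lemma}
\begin{proof}
On each half-collar in $S_1$, multiply the model form by a fixed cutoff function of $r-R$, equal to $1$ for $r\leq R+1/3$ and to $0$ for $r\geq R+2/3$. Extend the result by zero to a form $\alpha_0$. Both $\alpha_0$ and $d^\nabla\alpha_0$ are bounded independently of $\lambda$, and $d^\nabla\alpha_0$ is supported in $\{R+1/3\leq r\leq R+2/3\}$. Apply Lemma \ref{lem primitive} on $S_1\cap\{r>R\}$, with $\lambda$ as the parameter. It gives a uniformly bounded, compactly supported $\xi$ with $d^\nabla\xi=d^\nabla\alpha_0$. Take $\alpha=\alpha_0-\xi$. The form $\beta$ is obtained in the same way.
\end{proof}

We enlarge $C_0$ so that it also bounds the model forms.

\subsection{Geodesics crossing the collars}
Along a geodesic $c$ with frame \eqref{eq frame}, set
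\[A(t)=\int_t^\infty e^{(t-t')/2}a_1(t')\,dt',\qquad B(t)=-\int_{-\infty}^te^{(t'-t)/2}b_2(t')\,dt'.\]
Then
\begin{equation}\label{eq ODE}
\dot A=\tfrac12A-a_1,\qquad\dot B=-\tfrac12B-b_2,\qquad P=a_1B.
\end{equation}

\begin{lemma}\label{lem crossing}
Let $\lambda$ be sufficiently small. If $c$ passes from $S_2$ to $S_1$ at time $0$, making an angle $\theta$ with the boundary, then $A(0)$ and $B(0)$ have the same sign and
\[\sqrt{\sin\theta}\leq|A(0)|,\,|B(0)|\leq2\sqrt{\sin\theta}.\]
\end{lemma}
\begin{proof}
In the coordinates above, $c$ runs from $\xi_-<0$ to $\xi_+>0$, and
\[c(0)=i\sqrt{\xi_+|\xi_-|},\qquad\sin\theta=\frac{2\sqrt{\xi_+|\xi_-|}}{\xi_++|\xi_-|}.\]
It follows from \eqref{eq model V} that, up to a common sign,
\[X=\sqrt{\frac{\sin\theta}{2|\xi_-|}}\;(\zeta-\xi_-),\qquad Y=-\sqrt{\frac{\sin\theta}{2\xi_+}}\;(\zeta-\xi_+).\]
Since $a_1=\omega(\alpha(\dot c),y)$ and $b_2=\omega(x,\beta(\dot c))$, we have
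\[A(0)=\int_0^\infty\omega(\alpha(\dot c),Y)\,dt,\qquad B(0)=-\int_{-\infty}^0\omega(X,\beta(\dot c))\,dt.\]
Replace $\alpha$ and $\beta$ by the model forms on the whole half-planes. As $X$ and $Y$ are parallel, the two integrals become
\[\omega(\sigma_1(\xi_+),Y)=\sqrt{2\sin\theta}\qquad\text{and}\qquad\omega(X,\sigma_2(\xi_-))=\sqrt{2\sin\theta},\]
where we used $\omega(\zeta-\xi,v)=v(\xi)$.

The distance from $c(t)$ to the imaginary axis satisfies $\sinh r=\sin\theta\sinh|t|$. So the replacement does not affect the integrands for $|t|\leq T$, where $\sinh T=\sinh R/\sin\theta$. It therefore changes each integral by at most
\[2C_0\int_T^\infty e^{-t/2}\,dt\leq\frac{4C_0}{\sqrt{2\sinh R}}\sqrt{\sin\theta}.\]
The lemma follows once $R$ is large.
\end{proof}

From now on, fix $\lambda$ such that Lemma \ref{lem crossing} holds and $4e^{-R}\leq1/2$.

\begin{lemma}\label{lem closed}
Let $c$ be a closed geodesic, and let $\theta_1,\dots,\theta_q$ be the angles at which it passes from $S_2$ to $S_1$. Then
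\[\int_cP\geq\frac12\sum_{i=1}^q\sin\theta_i.\]
Moreover $\int_cP'=\int_{\bar c}P$, where $\bar c$ is $c$ with the opposite orientation.
\end{lemma}
\begin{proof}
If $q=0$, then $\alpha$ or $\beta$ vanishes along $c$, and so does $P$. Otherwise, let $t_i$ be the successive times at which $c$ enters $S_1$, extended periodically, and let $t_i'\in(t_i,t_{i+1})$ be the times at which it leaves $S_1$. We use \eqref{eq ODE}.

On $[t_i,t_i']$ we have $b_2=0$. So $P=-\frac{d}{dt}(AB)$ there, and $B(t_i')=e^{-(t_i'-t_i)/2}B(t_i)$. On $[t_i',t_{i+1}]$ we have $a_1=0$. So $P=0$ there, and $A(t_i')=e^{-(t_{i+1}-t_i')/2}A(t_{i+1})$. Hence
\[\int_cP=\sum_{i=1}^q\Big(A(t_i)B(t_i)-e^{-(t_{i+1}-t_i)/2}B(t_i)A(t_{i+1})\Big).\]
Between $t_i$ and $t_{i+1}$ the geodesic crosses at least two half-collars, so $t_{i+1}-t_i\geq2R$. By Lemma \ref{lem crossing} and the Cauchy--Schwarz inequality,
\[\int_cP\geq\sum_i\sin\theta_i-4e^{-R}\sum_i\sqrt{\sin\theta_i\sin\theta_{i+1}}\geq\frac12\sum_i\sin\theta_i.\]

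For the last claim, note that the frame of $\bar c$ is $(y,-x)$. At a given point, the coefficients $a_1$ and $b_2$ of $\bar c$ are therefore the coefficients $-a_2$ and $b_1$ of $c$. Both $\int_cP'$ and $\int_{\bar c}P$ thus equal the integral of $e^{(t'-t)/2}b_1(t)a_2(t')$ over the pairs $t'<t$, taken modulo simultaneous translation by $\ell(c)$.
\end{proof}

\subsection{The proof}
We use the strip deformations of Thurston \cite{Thu}, in the infinitesimal form of \cite{DGK16}. Namely, a compact hyperbolic surface with nonempty geodesic boundary has an infinitesimal deformation under which $d\ell(c)\geq\kappa\,\ell(c)$ for some $\kappa>0$ and all closed geodesics $c$, including the boundary curves.

\begin{proof}[Proof of Proposition \ref{prop positive}]
Take a smooth path of hyperbolic structures on $S_1$ whose velocity is the negative of such a deformation, and double it. Lifting the holonomies gives a path of connections $\nabla-E_\tau$ as in \S\ref{subsec deformation}. By Lemma \ref{lem expansion} and \eqref{eq Q},
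\begin{equation}\label{eq Q length}
\int_cQ=-\frac14\,\frac{d}{d\tau}\Big|_{\tau=0}\ell_\tau(c)
\end{equation}
for every closed geodesic $c$. Thus $\int_cQ\geq\kappa\,\ell(c)/4$ if $c$ lies in $S_1$ or in $S_2$. By density, $\int Q\,d\nu>0$ for every invariant measure $\nu$ carried by geodesics contained in $S_1$ or in $S_2$.

For $\epsilon>0$, let $U_\epsilon\subset T^1S$ be the open set of vectors whose geodesic passes from $S_2$ to $S_1$ at some time in $(-1,1)$, at an angle with $\sin\theta>\epsilon$. By Lemma \ref{lem closed},
\[\int P\,d\nu\geq\frac\epsilon4\,\nu(U_\epsilon)\]
for all measures carried by closed geodesics. Since $U_\epsilon$ is open, this inequality passes to weak limits of their convex combinations, and so to all invariant measures. In particular, $\int P\,d\nu\geq0$. If equality holds, then $\nu$-almost no geodesic passes from $S_2$ to $S_1$. By Poincar\'e recurrence, almost every geodesic then lies in $S_1$ or in $S_2$, and hence $\int Q\,d\nu>0$.

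Consequently, $\int P\,d\nu$ has a positive lower bound on the compact set of invariant measures with $\int Q\,d\nu\leq0$. It follows that $P+\epsilon Q$ is positive on average for all small $\epsilon>0$. Rescaling $\tau$, we may assume that $P+Q$ is positive on average. Finally, by Lemma \ref{lem closed} and \eqref{eq Q length}, the integral of $P'+Q$ over a closed geodesic equals the integral of $P+Q$ over its reverse. So $P'+Q$ is positive on average as well.
\end{proof}

This completes the proofs of Theorem \ref{thm odd} and Theorem B.

\section{Simple groups of large rank}\label{sec large rank}

In this section we prove Theorem C. Let $\rG$ be a simple linear Lie group of real rank at least $101$, so that $\fg$ is classical. The defining representation of $\fg$ gives standard coordinates $t_1,\dots,t_n$ on $\fa$, with $n\geq101$. If the restricted root system has type $\mathrm A$, then the restricted weights of this representation are the $t_i$, subject to $\sum t_i=0$, and $W$ is the symmetric group. Otherwise, the nonzero weights are the $\pm t_i$, and $W$ is a group of signed permutations containing all permutations and all even sign changes. In each case $\fg$ contains a copy of $\fsl_n\R$ in which $\diag(t_1,\dots,t_n)$ is the point of $\fa$ with these coordinates. Define
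\begin{equation}\label{eq H large}
\rH=\exp\fa_\rH,\qquad\fa_\rH=\{t\in\fa\mid t_1+2t_2+4t_3+8t_4-15t_5=0\}.
\end{equation}

\begin{theorem}\label{thm large rank}
For the subgroup \eqref{eq H large}, no noncompact semisimple subgroup of $\rG$ acts properly on $\rG/\rH$, but some discrete surface subgroup does.
\end{theorem}

\subsection{Semisimple subgroups}
A noncompact semisimple subgroup contains a subgroup locally isomorphic to $\SL_2\R$. For the first assertion, it thus suffices to show that $h\in W\fa_\rH$ whenever $h\in\fa$ is the semisimple element of an $\fsl_2$-triple. Indeed, the unbounded group $\exp(\R h)$ then fixes a point of $\rG/\rH$.

The eigenvalues of $h$ in the defining representation are integers. Let $M$ be the largest one. If $M\leq12$, then the $n\geq101$ coordinates of $h$ take at most $25$ values, so five of them are equal. The coefficients in \eqref{eq H large} sum to zero, hence $h\in W\fa_\rH$.

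If $M\geq13$, then the positive integers $M,M-2,\dots,M-12$ are all eigenvalues. So some element of $Wh$ has first five coordinates
\[(M-4,\ M-10,\ M,\ M-12,\ M-8),\]
and these satisfy the equation in \eqref{eq H large}.

\subsection{Surface subgroups}
Danciger--Gu\'eritaud--Kassel \cite[\S4]{DGK20} construct contracting deformations in $\rO_{3,1}$ of the reflection group of a right-angled polygon; see also \cite[\S2.2]{BM}. Passing to a surface subgroup $\Gamma$ of finite index and lifting, we obtain a continuous path of convex cocompact representations $\rho_\tau:\Gamma\to\SL_2\C$ with the following properties. The representation $\rho_0$ is Fuchsian, and for small $\tau>0$ there is a $(\rho_0,\rho_\tau)$-equivariant map of hyperbolic $3$-space with Lipschitz constant less than $1$. The infimal Lipschitz constant of $(\rho_\tau,\rho_0)$-equivariant maps tends to $1$ as $\tau\to0$, since it is continuous in the pair of representations \cite[Proposition 1.5]{GK}.

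Let $\mu_\tau(\gamma)$ be the logarithm of the operator norm of $\rho_\tau(\gamma)$, which is half the displacement of the origin. By the above, there are constants $0<a_\tau\leq b_\tau$ and $C_\tau$, with $b_\tau\to0$ as $\tau\to0$, such that
\[a_\tau\mu_0-C_\tau\leq\mu_0-\mu_\tau\leq b_\tau\mu_0+C_\tau\qquad\text{on }\Gamma.\]
Let $k=\lfloor n/4\rfloor$, and choose $\tau_1,\dots,\tau_k>0$ successively so that $b_{\tau_1}\leq1/60$ and $b_{\tau_{i+1}}\leq a_{\tau_i}/60$.

\begin{lemma}\label{lem independent}
If $(n_1,\dots,n_k)\in\Z^k$ is nonzero and $\sum|n_i|\leq30$, then $\big|\sum n_i\mu_{\tau_i}(\gamma)\big|\to\infty$ as $\gamma$ leaves every finite subset of $\Gamma$.
\end{lemma}
\begin{proof}
Write
\[\sum n_i\mu_{\tau_i}=\Big(\sum n_i\Big)\mu_0-\sum n_i(\mu_0-\mu_{\tau_i}).\]
If $\sum n_i\neq0$, the absolute value is at least $\mu_0/2-C$ for some constant $C$. Otherwise, let $i$ be the first index with $n_i\neq0$. The terms of larger index contribute at most $a_{\tau_i}\mu_0/2$ plus a constant, so the absolute value is at least $a_{\tau_i}\mu_0/2-C$.
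\end{proof}

To finish the proof of Theorem \ref{thm large rank}, let $\rho$ be the composition of $(\rho_{\tau_1},\dots,\rho_{\tau_k})$ with
\[(\SL_2\C)^k\subset(\SL_4\R)^k\subset\SL_n\R\longrightarrow\rG.\]
Up to $W$ and a bounded error, $\mu(\rho(\gamma))$ is the vector $t(\gamma)$ made of the $k$ blocks $\mu_{\tau_i}(\gamma)\,(1,1,-1,-1)$, followed by at most three zeros. Each $w\fa_\rH$ is the kernel of a form $u$ with exactly five nonzero coefficients, of absolute values $1,2,4,8,15$. Hence $u(t(\gamma))=\sum n_i\mu_{\tau_i}(\gamma)$, where $n_i$ is a signed sum of the coefficients which fall in the $i$-th block, and $\sum|n_i|\leq30$.

Some block contains at least one of the five coefficients, and no block contains all of them. In a nonempty proper subset of $\{1,2,4,8,15\}$, the largest element exceeds the sum of the others. So some $n_i$ is nonzero. By Lemma \ref{lem independent}, the distance from $\mu(\rho(\gamma))$ to $W\fa_\rH$ tends to infinity, and Theorem \ref{thm criterion} completes the proof. \qed

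\end{document}
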